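\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\one}{\mathbf{1}}
\title{Typical factor-criticality of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $p$-factor-critical if a perfect matching remains whichever $p$ vertices are deleted. This forces $p$ to be smaller than the degree. We ask how large $p$ can be if a perfect matching has to remain only for almost all choices of the $p$ vertices, and we answer the question up to a polylogarithmic factor for every connected vertex-transitive graph of order $n$ and degree at least $C\log^5 n$. The answer depends only on $n$ and the odd girth $g$. For $p\le0.9n$ of the same parity as $n$, almost every set of $p$ vertices can be deleted if $p\le (n/g)^2/(C\log^5 n)$, and almost none can if $p$ is much larger than $(n/g)^2$. For bipartite graphs and balanced sets the same holds with the diameter in place of the odd girth.
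\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and logarithms are natural unless a base is shown. Let $G=(V,E)$ be a graph of order $n$. We call a set $Z\subseteq V$ {\em removable} if $G-Z$ has a perfect matching. Following Favaron \cite{Favaron} and Yu \cite{Yu}, $G$ is {\em $p$-factor-critical} if $p\equiv n\pmod 2$ and all $p$-subsets of $V$ are removable. For $p=1$ and $p=2$ these are the {\em factor-critical} and the {\em bicritical} graphs. The graph $G$ is {\em vertex-transitive} if its automorphism group $\Aut(G)$ is transitive on $V$. The following result is classical.

\begin{thm}[\cite{LP}]\label{classic}
A connected vertex-transitive graph of odd order is factor-critical. One of even order has a perfect matching, and is bicritical unless it is bipartite.
\end{thm}

Zhang and Sun \cite{ZS} asked what happens for $p\ge3$. They showed that cycles are the only connected vertex-transitive graphs of odd order at least 5 which fail to be 3-factor-critical. Later \cite{SZ} they showed that a connected non-bipartite vertex-transitive graph of even order at least 6 is 4-factor-critical exactly when its degree is at least 5.

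Results of this kind are confined to values of $p$ below the degree $k$, because deleting the neighbors of a vertex isolates it. But very few sets contain a whole neighborhood. So we ask: how many vertices can be deleted from a vertex-transitive graph, if a vanishing proportion of exceptional sets is allowed?

For the deletion of edges, the corresponding question has been well studied. Cao, Lu and Zhao \cite{CLZ} proved that a connected vertex-transitive graph keeps a perfect matching, or stays factor-critical, with high probability when each edge is deleted with probability $q$ and $q^k\le n^{-C}$. Hitting time theorems are known for dense regular bipartite graphs \cite{GLS} and for product graphs \cite{DG}. In all these results the threshold is governed by the degree. Random deletion of vertices has been studied for connectivity \cite{CH}, and for Hamilton cycles in very dense regular graphs \cite{DKM}. We know of no earlier result on perfect matchings under random deletion of vertices that covers vertex-transitive graphs in general. We will see that the governing parameter is now a different one.

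Let $G$ be connected and vertex-transitive. Put
$$g=\begin{cases}\text{the length of a shortest odd cycle of }G,&\text{if $G$ is not bipartite},\\
\text{the diameter of }G,&\text{if $G$ is bipartite}.\end{cases}$$
Let $p\equiv n\pmod 2$. If $G$ is not bipartite, then every $p$-subset of $V$ is called {\em admissible}. If $G$ is bipartite, then a $p$-subset is {\em admissible} if it has $p/2$ vertices in each color class. Denote by $\pi_p(G)$ the proportion of admissible $p$-subsets that are removable. Thus a non-bipartite graph is $p$-factor-critical when $\pi_p(G)=1$. Our main result is as follows.

\begin{thm}\label{main}
For every $A\ge1$ there is a constant $C$ with the following property. Let $G$ be a connected vertex-transitive graph of order $n\ge2$ and degree $k$, and let $1\le p\le 0.9n$ with $p\equiv n\pmod 2$.

(a) If $k\ge C\log^5 n$ and $\displaystyle p\le \frac{(n/g)^2}{C\log^5 n}$, then $\pi_p(G)\ge 1-n^{-A}$.

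(b) Whatever the degree, $\displaystyle \pi_p(G)\le C\,\frac{n/g}{\sqrt p}$.
\end{thm}

We always have $n/g\ge k/6$ (Lemma \ref{linear}), and almost all subsets of $V$ have between $0.1n$ and $0.9n$ elements. This gives two consequences.

\begin{cor}\label{cor}
There is a constant $C$ such that the following holds for every connected non-bipartite vertex-transitive graph of order $n$ and degree $k\ge C\log^5 n$.

(a) If $p\equiv n\pmod 2$ and $p\le\min\{0.9n,\ k^2/(C\log^5 n)\}$, then $\pi_p(G)\ge1-1/n$.

(b) The proportion of even subsets of $V$ that induce a graph with a perfect matching is $1-o(1)$ if $g\le\sqrt n/(C\log^{5/2}n)$, and is $o(1)$ if $g/\sqrt n\to\infty$.
\end{cor}

So the number of vertices that can typically be deleted is at least nearly quadratic in the degree, unless it is already linear in $n$. The square cannot be improved: if each vertex of a long odd cycle is replaced by $k/2$ independent twins, then $n/g=k/2$. Since $A$ is arbitrary, the graph left by a typical deletion is also robust. If $G$ is not bipartite and Theorem \ref{main}(a) applies to $p+q$, then $G-Z$ is $q$-factor-critical for all but a proportion $n^{q-A}$ of the $p$-sets $Z$.

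The theorem leaves two gaps. We do not know whether the factor $\log^5 n$ between (a) and (b) can be removed. We also do not know the least degree for which (a) holds. A degree of order $\log n$ is necessary, as otherwise a random half of the vertices induces a graph with isolated vertices.

We will find the matching through the following theorem of Edmonds. For a vertex set $X$, let $\nabla(X)$ be the set of edges with exactly one end in $X$. For a function $y$ on the edges and an edge set $F$, write $y(F)=\sum_{e\in F}y(e)$.

\begin{Lemma}[\cite{Edmonds,LP}]\label{edmonds}
Let $H$ be a graph of even order with a nonnegative function $y$ on its edges such that $y(\nabla(\{v\}))=1$ for every vertex $v$. If $H$ is bipartite, or if $y(\nabla(T))\ge1$ for every odd set $T$ of vertices, then $H$ has a perfect matching.
\end{Lemma}

Section 2 treats the growth of balls in $G$ and constructs suitable edge weights. Deleting vertices disturbs the weighted degrees, and Section 3 shows how to repair them. We first do this by a flow in $G$, which spreads the error over larger and larger balls and then cancels it around shortest odd cycles. We then show that flows can be moved from $G$ into $G-Z$ at a bounded cost. Theorem \ref{main} is proved in Section 4.

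Several ingredients are adapted from earlier work. Averaging over shortest odd cycles is used in \cite{ZS} to bound the independence number. Correcting random fluctuations scale by scale goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Lemma \ref{cut} is a weighted form of the isoperimetric argument of Coulhon and Saloff-Coste \cite{CSC}, and the use of matrix concentration follows Spielman and Srivastava \cite{SS}.

\section{Growth and weighted edge-cuts of vertex-transitive graphs}

From now on $G=(V,E)$ is a connected vertex-transitive graph of order $n\ge2$ and degree $k$. Let $b(r)$ be the number of vertices at distance at most $r$ from a given vertex $v$. Let $s(r)$ be the number of vertices joined to $v$ by a walk of length exactly $r$. Neither number depends on $v$.

\begin{Lemma}\label{linear}
For $r\ge1$ we have $b(r)/2\le s(r)\le b(r)$. Moreover, $s(r)\ge kr/6$ if $r\le g$, and also if $G$ is not bipartite and $s(r)<n$.
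\end{Lemma}
\begin{proof}
In a regular graph, at least $|X|$ vertices have a neighbor in a given set $X$. Hence $s(r-1)\le s(r)$. A vertex within distance $r$ of $v$ is joined to $v$ by a walk of length $r$ or $r-1$, so $b(r)\le 2s(r)$.

Consider the bipartite double cover of $G$, with vertices $u^+,u^-$ for $u\in V$ and edges $u^+x^-$ and $x^+u^-$ for $ux\in E$. Its ball of radius $r$ around $v^+$ has $s(r)+s(r-1)\le2s(r)$ vertices. Under either hypothesis, the component of $v^+$ contains a vertex at distance at least $r$ from $v^+$. (If $G$ is not bipartite, then the cover is connected, and $v^-$ is at distance $g$ from $v^+$.) Take a geodesic of length $r-1$ from $v^+$, and every third vertex on it. These $\lceil r/3\rceil$ vertices have disjoint neighborhoods inside the ball. So $2s(r)\ge kr/3$.
\end{proof}

The parameter that appears naturally in our proofs is
$$\beta=\min_{1\le r\le g}\frac{b(r)}{r^2}.$$
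To evaluate it we use the linear case of a growth theorem of Tessera and Tointon. It is needed only in Theorem \ref{beta}. Without it, the proofs below give Theorem \ref{main} with $\beta n$ in place of $(n/g)^2$.

\begin{Lemma}[\cite{TT}]\label{TT}
There are absolute constants $\varepsilon>0$ and $K\ge1$ such that the following holds. Let $S$ be a finite symmetric generating set of a group, containing the identity. If $|S^r|\le\varepsilon r^2|S|$ for some $r\ge 1$, then $|S^m|\le K(m/r)|S^r|$ for all $m\ge r$.
\end{Lemma}

Take for $S$ the set of automorphisms of $G$ that move $v$ by distance at most one. Then $|S^r|$ is $b(r)$ times the order of the stabilizer of $v$. Therefore
\begin{equation}\label{lin}
b(r)\le\varepsilon kr^2\quad\Longrightarrow\quad b(m)\le K\frac mr\,b(r)\ \text{ for all }m\ge r.
\end{equation}

\begin{thm}\label{beta}
There is an absolute constant $c>0$ such that $c\min\{k,n/g^2\}\le\beta\le n/g^2$.
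\end{thm}
\begin{proof}
The upper bound comes from $r=g$. For the lower bound, fix $r\le g$. If $G$ is bipartite, then either $b(r)>\varepsilon kr^2$, or (\ref{lin}) gives $n=b(g)\le K(g/r)b(r)$ and hence $b(r)/r^2\ge n/(Kg^2)$. So assume that $G$ is not bipartite.

Fix an integer $j\ge1$ with $(31/22)^j>K$, and put $\Lambda=22^j$ and $t=\lfloor r/(5\Lambda)\rfloor$. If $t<10$, then $b(r)/r^2\ge k/(50\Lambda)^2$. So let $t\ge10$. Then $r\le6\Lambda t$, and it suffices to bound $b(t)/t^2$ from below. We may assume $b(t)\le\varepsilon kt^2$. Let $Q$ be a shortest odd cycle. Distances along $Q$ are the same as in $G$, and $\Lambda t\le(g-1)/4$.

\textbf{Claim $\ast$.} Every vertex is within distance $\Lambda t$ of $Q$.

Suppose not. Take a shortest path from a farther vertex to $Q$, and let $x\in Q$ be its end. Let $u$ be one of $t,22t,\dots,22^{j-1}t$. On each of the two arcs of $Q$ starting at $x$, and on the path, mark the vertices at distance $i(2u+1)$ from $x$ for $0\le i\le10$. This marks 31 vertices, with pairwise distances at least $2u+1$. All are within distance $21u$ of $x$, because $u\ge10$. Hence $b(22u)\ge31b(u)$. It follows that $b(\Lambda t)\ge31^jb(t)>K\Lambda b(t)$, contradicting (\ref{lin}). Claim $\ast$ is proved.

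By Claim $\ast$, $V$ is covered by at most $2g/t$ balls of radius $(\Lambda+1)t$. By (\ref{lin}), $n\le(2g/t)K(\Lambda+1)b(t)$. As $t\le g$, we get $b(t)/t^2\ge n/(2K(\Lambda+1)g^2)$.
\end{proof}

Next we construct the weights. A {\em weighting} is a nonnegative $\Aut(G)$-invariant function on $E$ with sum 1 at each vertex.

A {\em random walk of type $r$} from $v$ is obtained in two steps. Choose its end uniformly among the $s(r)$ possible vertices, and then choose uniformly a walk of length $r$ with this end. Let $N_r$ be the transition matrix from start to end. It is symmetric and stochastic, and its nonzero entries equal $1/s(r)$. If $G$ is not bipartite, a {\em random walk of type $*$} from $v$ is a uniformly chosen closed walk of length $g$ at $v$.

Write $|\tau|$ for the length of a walk of type $\tau$. For $e\in E$, put
$$w_\tau(e)=\frac1{2|\tau|}\sum_{v\in V}\mathbb E\big[\text{number of times that the walk of type $\tau$ from $v$ uses }e\big].$$
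This function is invariant and has total sum $n/2$, so it is a weighting. Note that $w_1(e)=1/k$.

Let $\mathcal T$ consist of the types $1,2,4,\dots,2^{\lceil\log_2 2n\rceil}$, together with $*$ if $G$ is not bipartite. Put $J=|\mathcal T|=O(\log n)$. Given $0<\theta<1$ with $k\ge2/\theta$, define the weighting
$$w=\Big(1-\frac\theta2\Big)w_1+\frac{\theta}{2J}\sum_{\tau\in\mathcal T}w_\tau.$$
For every edge $e$ it satisfies
\begin{equation}\label{w}
\frac1{2k}\le w(e)\le\theta\qquad\text{and}\qquad\sum_{\tau\in\mathcal T}w_\tau(e)\le\frac{2J}\theta\,w(e).
\end{equation}

\begin{Lemma}\label{cut}
If $G$ is not bipartite and $|X|\le n/2$, then $w(\nabla(X))\ge\min\{|X|/4,\ \theta k/(192J)\}$.
\end{Lemma}
\begin{proof}
If $|X|\le k/2$, then $\nabla(X)$ has at least $k|X|/2$ edges, and we use (\ref{w}). Otherwise let $r$ be the least power of 2 with $s(r)\ge2|X|$. Then $r\ge2$. Also $r\in\mathcal T$, because the double cover is connected and so $s(m)=n$ for $m\ge2n$. Since $s(r/2)<2|X|\le n$, Lemma \ref{linear} gives $kr/12<2|X|$. A walk of type $r$ from a vertex of $X$ ends outside $X$ with probability at least $1/2$. Hence $w_r(\nabla(X))\ge|X|/(4r)\ge k/96$, and (\ref{w}) finishes the proof.
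\end{proof}

\section{Some useful lemmas}

Throughout this section, $A\ge1$ is fixed, $n$ is large, and $\theta=\gamma/\log n$ for a small constant $\gamma>0$. We assume $k\ge2/\theta$. Let $P=(w_{uv})$ be the matrix with $w_{uv}=w(uv)$ for $uv\in E$ and $w_{uv}=0$ otherwise. It is symmetric and stochastic, has zero diagonal, and commutes with all automorphisms.

Let $0<\delta\le0.9$ and $\rho=1-\delta$. Put each vertex into $Z$ independently with probability $\delta$, and let $U=V\setminus Z$.

We use the matrix Chernoff bound in the following form.

\begin{Lemma}[\cite{Tropp}]\label{tropp}
Let $X_1,X_2,\dots$ be finitely many independent random positive semidefinite quadratic forms on $\mathbb R^d$, and let $M=\sum_i\mathbb EX_i$. If always $X_i\le RM$ for all $i$, then $\sum_iX_i\ge M/2$ with probability at least $1-d\,e^{-1/(8R)}$.
\end{Lemma}

For $a\in V$ and $x\in\mathbb R^V$, put
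$$Q_a(x)=\min_{t\in\mathbb R}\sum_{v\in V}w_{av}(x(v)-t)^2,\qquad Q(x)=\sum_{a\in V}Q_a(x).$$
The minimum is attained at $t=Px(a)$, so $Q(x)=\langle x,(I-P^2)x\rangle$. In particular, $Q(Px)\le Q(x)$. Transitivity implies that no single term of $Q$ is important.

\begin{Lemma}\label{small}
$Q_a\le2\theta Q$ for every $a\in V$.
\end{Lemma}
\begin{proof}
Let $M_a$ and $M=I-P^2$ be the matrices of $Q_a$ and $Q$, and let $M^+$ be the pseudoinverse of $M$. As $M_a$ vanishes on the kernel of $M$, it suffices to show that the largest eigenvalue of $M_a^{1/2}M^+M_a^{1/2}$ is at most $2\theta$. Comparing eigenvalues shows that $M^+\preceq I+P^2M^+$, where $P^2M^+$ is positive semidefinite. So the eigenvalue in question is at most
$$\|M_a\|+\tr(M_aP^2M^+).$$
Taking $t=0$ in the definition of $Q_a$ gives $\|M_a\|\le\theta$. By vertex-transitivity the trace does not depend on $a$. Hence it equals $\frac1n\tr(MP^2M^+)\le\frac1n\tr(P^2)\le\theta$.
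\end{proof}

For $X\subseteq V$ and two real functions $f,h$ on $X$, define
$$\var_X(f,h)=\sum_{u\in X}\sum_{a\in X}w_{ua}|f(u)-h(a)|.$$
The next lemma is the dual form of the statement that flows in $G$ can be moved into $G[U]$.

\begin{Lemma}\label{extend}
There is an absolute constant $C_0\ge1$ such that, if $\gamma$ is small enough in terms of $A$, the following holds with probability at least $1-n^{-A-4}$. Any two real functions $f,h$ on $U$ have extensions $\tilde f,\tilde h$ to $V$ with $\var_V(\tilde f,\tilde h)\le C_0\var_U(f,h)$.
\end{Lemma}
\begin{proof}
Write $U=U_1\cup U_2$, where $U_1,U_2$ are independent and each contains every vertex independently with probability $\sigma=1-\sqrt\delta\ge0.05$. We will apply Lemma \ref{tropp} three times, always with $R\le8\theta/\sigma^2$. The total probability of failure is at most $3n\,e^{-\sigma^2/(64\theta)}\le n^{-A-4}$.

By the case $d=1$, applied at each vertex, and by Lemma \ref{small}, we may assume that
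\begin{equation}\label{U1}
\sum_{u\in U_1}w_{au}\ge\frac\sigma2\ \text{ for all }a\in V,\qquad\text{and}\qquad\sum_{u\in U_1}Q_u\ge\frac\sigma2\,Q.
\end{equation}
Fix such a set $U_1$. For a function $f$ on $U_1$, put
$$Q'_a(f)=\min_{t\in\mathbb R}\sum_{u\in U_1}w_{au}(f(u)-t)^2,\qquad Q'=\sum_{a\in V}Q'_a.$$
Let $x(a)$ be the minimizing value of $t$. It is a weighted mean of $f$, so $Q'_a$ is a quadratic form. Put $\Delta=\sum_{u\in U_1}(f(u)-Px(u))^2$. By (\ref{U1}),
$$Q'(f)=\sum_{u\in U_1}\sum_{a\in V}w_{ua}(f(u)-x(a))^2=\Delta+\sum_{u\in U_1}Q_u(x)\ge\Delta+\frac\sigma2Q(x).$$
On the other hand, taking $t=P^2x(a)$ and using Lemma \ref{small},
$$Q'_a(f)\le2\theta\Delta+2Q_a(Px)\le2\theta\Delta+4\theta Q(x)\le\frac{8\theta}\sigma\,Q'(f).$$
So we may apply Lemma \ref{tropp} to $U_2$ and assume that
\begin{equation}\label{U2}
\sum_{a\in U_2}Q'_a\ge\frac\sigma2\,Q'.
\end{equation}
We show that (\ref{U1}) and (\ref{U2}) imply the conclusion. All implied constants below are absolute.

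First let $f$ and $h$ take values in $\{0,1\}$, and put $W=\var_U(f,h)$. Define $x$ as above from the restriction of $f$ to $U_1$. Taking $t=h(a)$ shows that $\sum_{a\in U_2}Q'_a(f)\le W$. Hence $Q'(f)=O(W)$ by (\ref{U2}). Let $z(a)=1$ if $x(a)>1/2$, and $z(a)=0$ otherwise. Then $|f(u)-z(a)|\le4(f(u)-x(a))^2$, and so
\begin{equation}\label{fz}
\sum_{u\in U_1}\sum_{a\in V}w_{ua}|f(u)-z(a)|=O(W).
\end{equation}
The left side is at least $\sum_{u\in U_1}Q_u(z)$, so $Q(z)=O(W)$ by (\ref{U1}). Since $z$ takes values in $\{0,1\}$,
\begin{equation}\label{zz}
\var_V(Pz,z)=2\sum_{u\in V}Pz(u)(1-Pz(u))=2Q(z)=O(W).
\end{equation}
For $a\in U$, (\ref{U1}) gives
$$\frac\sigma2|h(a)-z(a)|\le\sum_{u\in U_1}w_{ua}\big(|h(a)-f(u)|+|f(u)-z(a)|\big).$$
Summing and using (\ref{fz}), we get $\sum_{a\in U}|h(a)-z(a)|=O(W)$. Similarly, for $u\in U$,
$$\frac\sigma2|f(u)-Pz(u)|\le\sum_{a\in U_1}w_{ua}\big(|f(u)-h(a)|+|h(a)-z(a)|+|z(a)-Pz(u)|\big),$$
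and so $\sum_{u\in U}|f(u)-Pz(u)|=O(W)$ by (\ref{zz}). Extend $f$ by $Pz$ and $h$ by $z$ outside $U$. The last two estimates and (\ref{zz}) give $\var_V(\tilde f,\tilde h)=O(W)$.

For general $f$ and $h$, let $t_0<t_1<\dots<t_l$ be all the values that they take, and let $f_i,h_i$ be the indicator functions of $\{f\ge t_i\}$ and $\{h\ge t_i\}$. Then $f=t_0+\sum_{i\ge1}(t_i-t_{i-1})f_i$, the same holds for $h$, and
$$\var_U(f,h)=\sum_{i\ge1}(t_i-t_{i-1})\var_U(f_i,h_i).$$
Extend each pair $f_i,h_i$ as above, and take the same combinations of the extensions.
\end{proof}

In $G[U]$, the weighted degree of a vertex $u$ is $P\one_U(u)$, which has mean $\rho$. We record the error by
$$D(u)=\one_U(u)\big(\rho-P\one_U(u)\big)\qquad(u\in V).$$
With $\zeta=\one_Z-\delta$, this reads $D(u)=(\rho-\zeta(u))\,P\zeta(u)$.

\begin{Lemma}\label{conc}
For each fixed $a\in\mathbb R^V$, with probability at least $1-n^{-A-8}$,
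$$|\langle a,D\rangle|=O\big(\|a\|_2\sqrt{\delta\log n}+\|a\|_\infty\log n\big),$$
where the implied constant depends only on $A$.
\end{Lemma}
\begin{proof}
We have
$$\langle a,D\rangle=\rho\langle Pa,\zeta\rangle-\sum_{u\ne v}a(u)w_{uv}\zeta(u)\zeta(v).$$
The $\zeta(u)$ are independent, with mean 0, variance at most $\delta$ and absolute value at most 1. The matrix $P$ increases neither $\|\cdot\|_2$ nor $\|\cdot\|_\infty$. So Bernstein's inequality bounds the first term.

For the second term, let $\zeta'$ be an independent copy of $\zeta$. By the decoupling inequality of de la Pe\~na and Montgomery-Smith \cite{PM}, there is an absolute constant $L$ such that, for all $t>0$,
$$\mathbb P\Big(\Big|\sum_{u\ne v}a(u)w_{uv}\zeta(u)\zeta(v)\Big|\ge t\Big)\le L\,\mathbb P\Big(L\Big|\sum_{u\ne v}a(u)w_{uv}\zeta(u)\zeta'(v)\Big|\ge t\Big).$$
Given $\zeta'$, the sum on the right is linear in $\zeta$. Its coefficients are $a(u)P\zeta'(u)$, and $|P\zeta'(u)|\le1$. So Bernstein's inequality applies again.
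\end{proof}

For a real function $\Phi$ on edges, let $\partial\Phi(u)$ be the sum of $\Phi$ over the edges incident to $u$. Say that $U$ is {\em balanced} if $G$ is not bipartite, or if $U$ has equally many vertices in the two color classes.

\begin{Lemma}\label{flow}
Let $\eta>0$. Let $\gamma$ be small enough in terms of $A$ and $\eta$, and let $C_1$ be large enough in terms of $A,\eta,\gamma$. Suppose that $k\ge C_1\log^3n$ and $\delta\le\beta/(C_1\log^5n)$. Then with probability at least $1-n^{-A-4}$ the following holds: if $U$ is balanced, there is $\Phi\in\mathbb R^E$ with $\partial\Phi=D$ and $|\Phi(e)|\le\eta w(e)$ for all $e\in E$.
\end{Lemma}
\begin{proof}
For a type $\tau$, let $e_1,\dots,e_{|\tau|}$ be the successive edges of the random walk of type $\tau$ from $v$. Define a linear map $F_\tau:\mathbb R^V\to\mathbb R^E$ by
$$F_\tau x(e)=\sum_{v\in V}x(v)\,\mathbb E\Big[\sum_{i=1}^{|\tau|}(-1)^{i-1}\one_{\{e_i=e\}}\Big].$$
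The alternating signs cancel at the inner vertices of a walk. Hence
\begin{equation}\label{boundary}
\partial F_r=I-(-1)^rN_r,\qquad\partial F_*=2I,
\end{equation}
where the second identity uses that $g$ is odd. By the definition of $w_\tau$, the row of $F_\tau$ indexed by $e$ has $\ell_1$-norm at most $2|\tau|w_\tau(e)$.

Choose $m$ with $2^m\le g<2^{m+1}$. Put $\tau_j=2^j$ for $0\le j\le m$. Put $\tau_{m+1}=*$ if $G$ is not bipartite, and $\tau_{m+1}=2^{m+1}$ otherwise. These are distinct members of $\mathcal T$, and $|\tau_j|\le2^j$. Define
$$D_0=D,\qquad D_{j+1}=(-1)^{2^j}N_{2^j}D_j\quad(0\le j\le m+1).$$

\textbf{Case 1.} $G$ is not bipartite.

Put $\Phi=\sum_{j=0}^mF_{\tau_j}D_j+\frac12F_*D_{m+1}$. By (\ref{boundary}) the sum telescopes, and $\partial\Phi=D$.

\textbf{Case 2.} $G$ is bipartite and $U$ is balanced.

The sum of $D$ over either color class is $\rho|U|/2-w(E(G[U]))$. Every $N_r$ preserves or exchanges the two class sums, so each $D_j$ has equal class sums. As $2^{m+1}$ is even and exceeds the diameter, $N_{2^{m+1}}$ averages over each class. Thus $D_{m+2}$ is a constant $\kappa$, with $|\kappa|\le\|D\|_\infty$. Put $\Phi=\sum_{j=0}^{m+1}F_{\tau_j}D_j+\kappa w_1$. Again $\partial\Phi=D$.

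It remains to bound $\Phi$. Since $\sum_vw_{uv}^2\le\theta$, Hoeffding's inequality shows that, for small $\gamma$,
$$\|D\|_\infty\le\|P\zeta\|_\infty\le\eta/12$$
with probability at least $1-n^{-A-5}$. We have $F_1D(uv)=(D(u)+D(v))/k$. So the term with $j=0$ and the term $\kappa w_1$ together contribute at most $3\|D\|_\infty/k\le\eta w(e)/2$ on each edge $e$.

Now let $1\le j\le m+1$ and $r=2^{j-1}\le g$. Then $F_{\tau_j}D_j(e)=\pm\langle a,D\rangle$, where $a$ is the row of $F_{\tau_j}N_r\cdots N_2N_1$ indexed by $e$. The entries of $N_r$ are at most $1/s(r)$, and all the $N_i$ are doubly stochastic. Hence $\|a\|_1\le4r\,w_{\tau_j}(e)$ and, by Lemma \ref{linear},
$$\|a\|_\infty\le\frac{4r}{s(r)}\,w_{\tau_j}(e)\le\frac{24}k\,w_{\tau_j}(e),\qquad
\|a\|_2^2\le\frac{16r^2}{s(r)}\,w_{\tau_j}(e)^2\le\frac{32}\beta\,w_{\tau_j}(e)^2.$$
Apply Lemma \ref{conc} to the at most $n^3$ pairs $(j,e)$, and use (\ref{w}). With probability at least $1-n^{-A-5}$, every edge $e$ satisfies
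$$\sum_{j=1}^{m+1}|F_{\tau_j}D_j(e)|=O\Big(\sqrt{\frac{\delta\log n}\beta}+\frac{\log n}k\Big)\frac J\theta\,w(e).$$
As $J/\theta=O(\gamma^{-1}\log^2n)$, this is at most $\eta w(e)/2$ when $C_1$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\delta=p/n$.

\medskip\noindent{\em Proof of (a).}
Let $C_0$ be as in Lemma \ref{extend}, and put $\eta=1/(2C_0)$. Choose $\gamma$ and then $C_1$ as in Lemmas \ref{extend} and \ref{flow}, and finally choose $C$ large. Since $n>k\ge C\log^5n$, the order $n$ is large too. By Theorem \ref{beta} and the hypotheses,
$$\beta\ge c\min\{k,n/g^2\}\ge cC\delta\log^5n.$$
So both lemmas apply to the random set $Z$ of Section 3. Their conclusions hold with probability at least $1-2n^{-A-4}$.

The number $p$ is the most likely value of $|Z|$. In the bipartite case, $p/2$ is the most likely number of vertices of $Z$ in each class. So $Z$ is an admissible $p$-set with probability at least $(n+1)^{-2}$, and conditionally on this it is uniformly distributed. It therefore suffices to prove that an admissible $Z$ for which both conclusions hold is removable. Fix such a set $Z$. Then $U$ is balanced and has even size. Let $H=G[U]$.

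\textbf{Claim 1.} There is a function $y$ on $E(H)$ with $\partial y=1$ on $U$ and $w(e)/2\le y(e)\le15\theta$ for all $e\in E(H)$.

Let $f$ be any real function on $U$. Apply Lemma \ref{extend} to the pair $f,-f$, obtaining $\tilde f,\tilde h$. Then $x=(\tilde f-\tilde h)/2$ extends $f$, and
$$\sum_{uv\in E}w_{uv}|x(u)+x(v)|\le\frac12\var_V(\tilde f,\tilde h)\le C_0\sum_{uv\in E(H)}w_{uv}|f(u)+f(v)|.$$
Let $\Phi$ be given by Lemma \ref{flow}. As $D$ vanishes outside $U$,
$$\sum_{u\in U}D(u)f(u)=\langle\partial\Phi,x\rangle=\sum_{uv\in E}\Phi(uv)(x(u)+x(v))\le\frac12\sum_{uv\in E(H)}w_{uv}|f(u)+f(v)|.$$
The right side is the maximum of $\langle\partial\Psi,f\rangle$ over all functions $\Psi$ on $E(H)$ with $|\Psi|\le w/2$. These functions form a compact convex set, and $f$ was arbitrary. By the separation theorem, one of them satisfies $\partial\Psi=D$ on $U$. Put $y=(w+\Psi)/\rho$. Then $\partial y(u)=(P\one_U(u)+D(u))/\rho=1$ for $u\in U$. The bounds on $y$ follow from $0.1\le\rho\le1$. Claim 1 is proved.

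If $G$ is bipartite, then we are done by Lemma \ref{edmonds}. So assume that it is not.

\textbf{Claim 2.} $y(\nabla_H(T))\ge1$ for every odd set $T\subseteq U$.

As $|U|$ is even, we may assume $|T|\le|U|/2$. The case $|T|=1$ is part of Claim 1. If $3\le|T|\le1/(30\theta)$, then
$$y(\nabla_H(T))\ge|T|(1-15\theta|T|)\ge3/2.$$
So let $|T|>1/(30\theta)$. Apply Lemma \ref{extend} to the pair $\one_T,\one_T$, obtaining $\tilde f,\tilde h$. Then $x=(\tilde f+\tilde h)/2$ equals 1 on $T$ and 0 on $U\setminus T$, and
$$\int_0^1w\big(\nabla_G(\{x>t\})\big)\,dt\le\sum_{uv\in E}w_{uv}|x(u)-x(v)|\le\frac12\var_V(\tilde f,\tilde h)\le C_0\,w(\nabla_H(T)).$$
For $0<t<1$, both $\{x>t\}$ and its complement have at least $|T|$ vertices. By Lemma \ref{cut}, the integrand is at least $\min\{1/(120\theta),\ \theta k/(192J)\}$. This is at least $2C_0$ when $C$ is large. Hence $w(\nabla_H(T))\ge2$ and $y(\nabla_H(T))\ge1$. Claim 2 is proved.

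By Lemma \ref{edmonds}, $H$ has a perfect matching. This proves (a).

\medskip\noindent{\em Proof of (b).}
Now let $Z$ be a uniformly chosen admissible $p$-set. We will show that $\pi_p(G)=O(\sqrt{\beta/\delta})$, with an absolute implied constant. This suffices because $\beta\le n/g^2$. We may assume $\beta\le1/600$. Choose $r\le g$ with $b(r)=\beta r^2$. By Lemma \ref{linear}, $\beta r\ge1/6$, and so $r\ge100$.

Fix a vertex $v$. The interval $[r/20,r/10]$ contains at least $r/25$ integers. For one of them, say $t$, the number $\lambda$ of vertices at distance exactly $t$ from $v$ is at most $25b(r)/r=25\beta r$. Let $X$ be the ball of radius $t$ around $v$. By the definition of $\beta$,
$$|X|\ge\beta t^2\ge\beta r^2/400.$$
Split $X$ into $X_0$ and $X_1$ by the parity of the distance from $v$, naming the parts so that $|X_0|\ge|X_1|$. Both parts are independent sets, because $G$ is bipartite or $2t+1<g$. Only the $\lambda$ vertices at distance $t$ from $v$ have neighbors outside $X$. Therefore, if $Z$ is removable, then
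\begin{equation}\label{imbalance}
\big|\,|X_0\setminus Z|-|X_1\setminus Z|\,\big|\le\lambda.
\end{equation}

Since $2t+2\le(g-1)/2$, there is a vertex $v'$ at distance $2t+2$ from $v$. Let $\varphi$ be an automorphism with $\varphi(v)=v'$. Then $\varphi(X_0)$ is disjoint from $X$. If $G$ is bipartite, then $X_0$ and $\varphi(X_0)$ lie in the same color class. Consider the disjoint pairs $\{u,\varphi(u)\}$ for $u\in X_0$. Exchanging the two vertices of any pair preserves the distribution of $Z$.

Call a pair {\em split} if exactly one of its vertices is in $Z$, and let $Y$ be the number of split pairs. Condition on $Z$ up to exchanges within the pairs. Then $Y$ and $|X_1\setminus Z|$ are fixed, while $|X_0\setminus Z|$ is a constant plus a binomial variable with parameters $Y$ and $1/2$. So, if $Y\ge1$, the conditional probability of (\ref{imbalance}) is at most $(2\lambda+1)/\sqrt Y$.

The pairs lie in a set of $n'$ vertices from which $p'$ are chosen uniformly. Here $(n',p')=(n/2,p/2)$ if $G$ is bipartite, and $(n',p')=(n,p)$ otherwise; in particular $n'\ge50$. A given pair is split with probability
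$$q=\frac{2p'(n'-p')}{n'(n'-1)}\ge\frac\delta5.$$
Two given pairs are both split with probability
$$\frac{4p'(p'-1)(n'-p')(n'-p'-1)}{n'(n'-1)(n'-2)(n'-3)}\le q^2\Big(1+\frac{10}{n'}\Big).$$
Thus $\mu=\mathbb EY\ge\delta\beta r^2/4000$, and the variance of $Y$ is at most $\mu+10\mu^2/n'\le11\mu$. By Chebyshev's inequality, $\mathbb P(Y<\mu/2)\le\min\{1,44/\mu\}\le7/\sqrt\mu$. Since $\lambda\le25\beta r$ and $\beta r\ge1/6$, we conclude that
$$\pi_p(G)\le\frac{7+\sqrt2\,(2\lambda+1)}{\sqrt\mu}=O\Big(\frac{\beta r}{\sqrt{\delta\beta r^2}}\Big)=O\Big(\sqrt{\frac\beta\delta}\Big).$$
This proves (b). \qed

\end{document}
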